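\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\lA}{\mathcal{A}}
\newcommand{\lB}{\mathcal{B}}
\newcommand{\lF}{\mathcal{F}}
\newcommand{\lH}{\mathcal{H}}
\newcommand{\lJ}{\mathcal{J}}
\newcommand{\lM}{\mathcal{M}}
\newcommand{\lO}{\mathcal{O}}
\newcommand{\lP}{\mathcal{P}}
\newcommand{\lR}{\mathcal{R}}
\newcommand{\lV}{\mathcal{V}}
\newcommand{\lY}{\mathcal{Y}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\hw}{\langle{\rm hw}|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}

\title{Cyclicity of the Bethe algebra for all irreducible rational $\gl(n)$ spin chains, via universal twist, $R$-matrix grading and polar factorisation}
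\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Bethe algebra of a rational $\gl(n)$ spin chain in arbitrary compact representations acts cyclically whenever the chain is irreducible under the Yangian. Inhomogeneities may coincide or differ by integers, so all homogeneous chains are covered. Firstly, we show that the Bethe algebra is maximal commutative, with one-dimensional eigenspaces, for every regular twist, and that the same holds on highest-weight vectors of the periodic chain. The argument applies to any Yangian module whose tensor square is irreducible. Then, we show that in the companion twist frame the conserved charges generate a basis from the highest-weight covector. Finally, we show that irreducibility alone does not suffice for general Yangian modules: a non-Gorenstein Schubert variety yields an irreducible module with a degenerate eigenvalue at a regular diagonal twist. This disproves the twisted perfect integrability conjecture in its general form.
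\end{abstract}

\section{Motivation \& results}

Separation of variables (SoV) for higher-rank spin chains goes back to Sklyanin \cite{Skl} and was revived in \cite{GLS,MN}. Maillet and Niccoli \cite{MN} observed that wave functions factorise in any basis obtained by applying monomials in conserved charges to a single covector. Such a basis exists exactly when the covector is cyclic for the Bethe algebra $\lB$. Ryan and Volin \cite{RV} constructed an SoV basis by action of the Bethe algebra for the chain
\begin{equation}\label{chain}
\lH=\lV^{\nu^1}(\theta_1)\otimes\dots\otimes\lV^{\nu^L}(\theta_L)
\end{equation}
with arbitrary finite-dimensional irreps $\nu^\alpha$ of $\gl(n)$, and deduced that $\lB$ is maximal commutative. They assumed
\begin{equation}\label{nonres}
\theta_\alpha-\theta_\beta\notin\hbar\ZZ\qquad(\alpha\neq\beta)\,,
\end{equation}
which excludes the homogeneous chain. Cyclicity is an open condition, so it need not survive the homogeneous limit.

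Condition \eqref{nonres} has been removed for $\gl(2)$ \cite{MTV2,MG} and for chains in the vector representation \cite{MTV,CLV}. For general representations, Ilin, Mashanova-Golikova and Rybnikov \cite{IMR} proved cyclicity for all regular diagonal twists, and allowed skew diagrams at the sites, but with generic inhomogeneities. To our knowledge the homogeneous chain in a general representation was open for $n\geq3$.

Call a finite-dimensional module over a commutative algebra \emph{perfect} if both the module and its dual are cyclic. The image of the algebra is then maximal commutative and Frobenius, and every joint eigenspace is a line. Lu \cite[Conjectures 1.1, 1.2]{Lu} conjectured that every finite-dimensional irreducible Yangian module is perfect for a diagonal twist with distinct eigenvalues, and that its space of highest-weight vectors is perfect for the trivial twist. We prove both statements for all irreducible $\gl(n)$ spin chains, and disprove the first one for general irreducible modules.

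A finite-dimensional module $\lH$ over the Yangian $\lY(\gl(n))$ is called \emph{real} if $\lH\otimes\lH$ is irreducible. Every irreducible chain \eqref{chain} is real. Chains obeying \eqref{nonres} and homogeneous chains are irreducible, see Section~\ref{sec:yangian}. A twist is \emph{regular} if it is conjugate to a companion matrix; its eigenvalues may coincide.

\begin{theorem}\label{thm1}
Let $\lH$ be a real $\lY(\gl(n))$-module and let $G\in\GL(n)$ be the twist.
\begin{itemize}
\item[(a)] If $G$ is regular then $\lH$ is a perfect $\lB$-module.
\item[(b)] If $G$ is diagonal, for instance $G=1$, then the space of highest-weight vectors for the centraliser of $G$ is a perfect $\lB$-module. Hence each joint eigenspace in $\lH$ is a single irreducible multiplet of the centraliser.
\end{itemize}
\end{theorem}

For spin chains the cyclic covector is explicit. Let $\hw$ be the highest-weight covector, and let $\chi_j$ be the elementary symmetric polynomials in the twist eigenvalues.

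\begin{theorem}\label{thm2}
Let the chain \eqref{chain} be irreducible, and let $G_{ij}=(-1)^{j-1}\chi_j\delta_{i1}+\delta_{i,j+1}$ be any invertible companion matrix. Then $\hw\,\lB=\lH^*$.
\end{theorem}

Thus $\langle{\rm hw}|\Psi\rangle\neq0$ for every eigenstate $\Psi$. Any basis of $\lB$ made of monomials in conserved charges gives an SoV basis in the sense of \cite{MN}, in which the wave functions are the same monomials in the eigenvalues. The reference state of \cite{RV} is the lowest-weight covector. It is not cyclic for some twists, even for $L=1$, see Section~\ref{sec:ref}.

\begin{theorem}\label{thm3}
Let $n=25$ and $\hbar=1$. The chain of symmetric powers
\begin{equation}\label{example}
\lV^{(5)}(1)\otimes\lV^{(3)}(4)\otimes\lV^{(6)}(2)\otimes\lV^{(6)}(3)\otimes\lV^{(5)}(5)
\end{equation}
contains an irreducible submodule on which, for some diagonal twist with distinct non-zero eigenvalues, the Bethe algebra has no cyclic vector and has a joint eigenspace of dimension at least two.
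\end{theorem}

The idea behind Theorem~\ref{thm1} is to keep the inhomogeneities fixed and to vary the twist, after raising the rank so that there are enough twist parameters. The spectra for all twists then form one variety. For a real module the $R$-matrix reduces to the permutation at zero spectral parameter, and we show that this forces the variety to be smooth. The spaces of states then form a line bundle on it.

Some ingredients have known predecessors. The rank-independent form of transfer matrices is a version of the co-derivative formula of \cite{KV}, and twists were treated as variables for the Gaudin model in \cite{MTVCM}. The $R$-matrix induction of Section~\ref{sec:grading} adapts arguments on real modules from \cite{KKKO,KKOP}. In Section~\ref{sec:ref} we use a nilpotent twist as in \cite{FFR,MG} and widely separated sites as in \cite{RV,IMR}.

\paragraph{Assumptions} The twist is invertible and all Yangian modules are finite-dimensional. No parameter is assumed generic. We extend the existence of an SoV basis and the maximality of $\lB$. We do not extend the Gelfand-Tsetlin labelling of the basis in \cite{RV}, or the diagonalisation of Sklyanin's $\mathbf B$-operator, beyond \eqref{nonres}. From now on $\hbar=1$.

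\paragraph{Structure of the paper} Section~\ref{sec:chain} fixes conventions and lists the standard facts we use. Section~\ref{sec:univ} introduces a Bethe algebra that describes all twists at once, and Section~\ref{sec:smooth} shows that its spectrum is smooth. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec:cyclic}, and Theorem~\ref{thm3} in Section~\ref{sec:counter}. The appendix explains how to raise the rank.

\section{$\gl(n)$ spin chain}\label{sec:chain}

\subsection{Yangian and its representations}\label{sec:yangian}

Let $E=\CC^n$, with basis $e_i$ and matrix units ${\rm E}_{ij}$. A Yangian module $W$ is given by a monodromy matrix $T^W(u)=\sum{\rm E}_{ij}\otimes T_{ij}(u)$ obeying the RTT relation with $R(u)=1-P/u$, where $P$ is the permutation. Tensor products and shifts are defined by $T^{W\otimes W'}=T^{W'}T^W$ and $T^{W(x)}(u)=T^W(u-x)$. A site $\lV^\nu(\theta)$ has
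\begin{equation}
T(u)=1-\frac{P^\nu}{u-\theta}\,,\qquad P^\nu=\sum_{i,j}{\rm E}_{ij}\otimes\pi^\nu({\rm E}_{ji})\,,
\end{equation}
and a vector site is denoted $E(\theta)$. Multiplying $T(u)$ by a scalar series does not affect our theorems.

We recall the classification of irreducible modules \cite[Ch.~3]{Mol}. The top weight space of such a module is a line. The eigenvalues $\mu_i(u)$ of $T_{ii}(u)$ on it determine the module and satisfy
\begin{equation}\label{drinfeld}
\mu_i(u)/\mu_{i+1}(u)=P_i(u-1)/P_i(u)
\end{equation}
with polynomial $P_i$. Up to a scalar factor in $T(u)$, every irreducible module is the composition factor of some chain \eqref{chain} that contains the top weight.

The dual space $W^*$ is a module through the anti-automorphism $T_{ij}\mapsto T_{ji}$. The dual of a chain is the reversed chain. If $W$ is irreducible then $W^*\simeq W$, because the $\mu_i$ agree.

A chain is irreducible if and only if each pair of its sites is \cite[Theorem 4.9]{NT}, and then its sites can be permuted freely. For a pair of sites put $\mathcal I=\{\theta+\nu_i-i\}$ and $\mathcal I'=\{\theta'+\nu'_i-i\}$. The pair is reducible exactly when these sets lie in one class modulo $\ZZ$ and some four increasing numbers belong alternately to $\mathcal I\setminus\mathcal I'$ and $\mathcal I'\setminus\mathcal I$ \cite[Theorem 1.1]{MolIrr}. In particular two identical sites form an irreducible pair. So homogeneous chains are irreducible, and irreducible chains are real.

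\subsection{Bethe algebra}

The transfer matrices $t_a(u)$ are defined by the column determinant \cite{Tal}
\begin{equation}\label{talalaev}
\det\big(1-T(u)\,G\,e^{-\partial_u}\big)=\sum_{a=0}^n(-1)^a\,t_a(u-a+1)\,e^{-a\partial_u}\,.
\end{equation}
They commute, and their coefficients generate the Bethe algebra $\lB\subset\End\lH$. Their transposes are the transfer matrices of $\lH^*$ with the twist $G^{\rm T}$.

\subsection{Fusion}\label{sec:fusion}

A \emph{polynomial module with $N$ boxes} is a subquotient of $E(b_1)\otimes\dots\otimes E(b_N)$. The multiset $\{b_j\}$ is determined by the quantum determinant. For a partition $\nu$ the site $\lV^\nu(\theta)$ is polynomial, and the $b_j-\theta$ are the contents of its boxes.

Let $W$ and $V$ be polynomial, with parameters $a_i$ and $b_j$. The ordered product of the matrices $R_{ij}(x+a_i-b_j)$ equals a product of the $T^V(x+a_i)$. Up to a scalar fixed by the parameters, it also equals a product of the $T^W(b_j-x)^{-1}$. It therefore descends to a rational function $R_{W,V}(x)\in\End(W\otimes V)$, compatible with submodules, quotients and tensor products. Its composition with the flip is an intertwiner
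\begin{equation}
\check R_{W,V}(x):W(x)\otimes V\to V\otimes W(x)\,.
\end{equation}

Let $\lF$ be the Grothendieck ring of polynomial modules, with complex coefficients. The transfer matrices $\tr_W\big(R_{W,V}(x)\,G_W\big)$ define a homomorphism of $\lF$. We need two standard facts about this ring \cite{Che,BR,Ara}.

Firstly, $\lF$ is the polynomial ring in the classes $\omega_a(c)$, $1\leq a\leq n$, $c\in\CC$, of the antisymmetric subquotients of $E(c)\otimes\dots\otimes E(c+a-1)$. The transfer matrix of $\omega_a(c)$ is $t_a(c+x)$.

Secondly, we need the Cherednik-Bazhanov-Reshetikhin formula. Let $D$ be the matrix with rows and columns labelled by $\CC$ whose only non-zero entries are
\begin{equation}
D_{c,c}=1\,,\qquad D_{c,c+a}=(-1)^a\,\omega_a(c)\,.
\end{equation}
Any non-zero minor of $D$ with the consecutive rows $c-k+1,\dots,c$ is, up to sign, the class of a polynomial module $W$ with
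\begin{equation}\label{fusedlax}
R_{W,E(b)}(x)=1-\frac{P^\xi}{x+c-b}\,.
\end{equation}
Here $\xi$ is the Young diagram for which the columns of the minor are $c-s+1+\xi^{\rm T}_s$, $s=1,\dots,k$. For $\xi=(k)$ one has $W=\lV^{(k)}(c-k+1)$. Multiplying \eqref{fusedlax} over the parameters of $V$ gives the following bound for these $W$:
\begin{equation}\label{polebound}
\text{the pole of $R_{W,V}(x)$ at $x=0$ has order at most }\ \beta_c:=\#\{j:b_j=c\}\,.
\end{equation}

\section{Universal twist}\label{sec:univ}

\subsection{Rank-independent transfer matrices}

Put
\begin{equation}
\lP=\CC[z_1^{\pm1},\dots,z_N^{\pm1}]\,,\qquad \lR=\lP\rtimes\gS_N\,,\qquad \Lambda=\lP^{\gS_N}\,,\qquad\delta=z_1\cdots z_N\,,
\end{equation}
where $\gS_N$ is the symmetric group. A twist makes $E^{\otimes N}$ an $\lR$-module, with $z_j$ acting as $G$ in the $j$-th factor. On the vector chain we have, for all $n$ and $G$,
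\begin{equation}\label{tK}
\sum_a(-\tau)^a\,t_a(u)=K(u,\tau)\,\det(1-\tau G)\,,
\end{equation}
where
\begin{equation}\label{K}
K(u,\tau)=\sum_{\Gamma\subset\{1,\dots,N\}}\ \sum_{\sigma\in\gS_\Gamma}\sgn(\sigma)\,\sigma\prod_{j\in\Gamma}\frac{(\tau z_j)^{[\sigma(j)\leq j]}}{(u-b_j)(1-\tau z_j)}\,.
\end{equation}
The exponent is $1$ if $\sigma(j)\leq j$ and $0$ otherwise.

To see this, realise the exterior algebra of $E$ by fermions. By \eqref{fusedlax}, the l.h.s.\ of \eqref{tK} is the supertrace of
\[
\Big(1-\frac{\sum\psi^\dagger_p\psi_q\,{\rm E}^{(N)}_{qp}}{u-b_N}\Big)\cdots\Big(1-\frac{\sum\psi^\dagger_p\psi_q\,{\rm E}^{(1)}_{qp}}{u-b_1}\Big)
\]
against the group element $\tau G$. The partition function is $\det(1-\tau G)$ and the propagators are $\langle\psi^\dagger_p\psi_q\rangle=-\big(\frac{\tau G}{1-\tau G}\big)_{qp}$ and $\langle\psi_q\psi^\dagger_p\rangle=\big(\frac1{1-\tau G}\big)_{qp}$. Wick's theorem gives \eqref{K}.

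Write $K=1+\sum_{k\geq1}K_k(u)\tau^k$. Each $K_k$ is a rational function with values in $\lR$, and
\begin{equation}\label{powersums}
K_k(u)=(z_1^k+\dots+z_N^k)\,u^{-1}+O(u^{-2})\,.
\end{equation}

\subsection{Universal Bethe algebra}\label{sec:A}

Let $V$ be a non-zero polynomial $\lY(\gl(N))$-module with $N$ boxes. By Schur-Weyl duality, $V=I(\CC^N)^{\otimes N}/J(\CC^N)^{\otimes N}$ for right ideals $J\subset I$ of $\CC\gS_N$. For an $\lR$-module $X$ put
\begin{equation}
\Phi(X)=IX/JX=(I/J)\otimes_{\gS_N}X\,.
\end{equation}
This functor is exact, and $\Phi(X)=\Phi(\lR)\otimes_\lR X$.

The space $\Phi(\lR)=(I/J)\otimes\lP$ is a free right $\lP$-module. Its fibre at $z=\zeta$ is the weight $(1,\dots,1)$ subspace of $V$, with the twist ${\rm diag}(\zeta_1,\dots,\zeta_N)$. Transfer matrices preserve submodules and commute with each other. Checking this fibre by fibre, we see that the coefficients of $K$ preserve $I\lR$ and $J\lR$ and act on $\Phi(\lR)$ by commuting operators.

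Let $\lA^+$ be the algebra these operators generate, and put $\lA=\lA^+[\delta^{-1}]$. By \eqref{powersums}, $\lA^+$ contains all symmetric polynomials in $z$. It is finite over them, since it consists of matrices over $\CC[z]$. So $\lA^+$ has Krull dimension $N$, and $\lA$ is finite over $\Lambda$. The characters of $\lA^+$ are exactly the joint eigenvalues occurring in the fibres at the points $\zeta\in\CC^N$.

The algebra $\lA$ acts on every $\Phi(X)$, and this action is natural in both $X$ and $V$. For $n\leq N$, the space $\Phi(E^{\otimes N})$ is a $\lY(\gl(n))$-module, which we call the \emph{truncation} $V|_n$. By \eqref{tK}, the image of $\lA$ in $\End(V|_n)$ is the Bethe algebra with twist $G$. Our main object is
\begin{equation}
\lM=\lM(V):=\Phi(\lP)\,.
\end{equation}
It is a projective $\Lambda$-module of rank $\dim I/J$. Over a point with distinct $\zeta_j$, its fibre is the same weight space of $V$ as above.

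\subsection{Eigenvalues determine the multiplet}\label{sec:capelli}

The simple $\lR$-modules $X_\bl$ are labelled by families $\bl=(\lambda^\zeta)_{\zeta\in\CC^\times}$ of partitions of total size $N$. For a diagonal twist with eigenspaces $E_\zeta$, Schur-Weyl duality reads
\begin{equation}\label{SW}
E^{\otimes N}=\bigoplus_\bl\lV^\bl\otimes X_\bl\,,
\end{equation}
where $\lV^\bl$ are irreps of the centraliser $\prod_\zeta\GL(E_\zeta)$. We claim that
\begin{equation}\label{disjoint}
\text{for $\bl\neq\bl'$, the $\lA$-modules $\Phi(X_\bl)$ and $\Phi(X_{\bl'})$ have no common eigenvalue.}
\end{equation}
Choose $E$ and $G$ so that both modules occur in \eqref{SW}, and let $\Pi$ be the projector onto $E_\zeta$. Multiply the coefficient of $u^{-k}$ in \eqref{K} by $(1-\tau\zeta)^k$ and let $\tau\to1/\zeta$. The limit is
\begin{equation}
\sum_{|\Gamma|=k}\ \sum_{\sigma\in\gS_\Gamma}\sgn(\sigma)\,\sigma\prod_{j\in\Gamma}\Pi_j\,.
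\end{equation}
This is the action of the $k$-th Capelli element of $U(\gl(E_\zeta))$. These elements generate the centre, so an eigenvalue of $K$ determines every $\lambda^\zeta$. This proves \eqref{disjoint}.

\section{Smoothness of the universal spectrum}\label{sec:smooth}

In this section $V$ is as in Section~\ref{sec:A} and is real. The ring $\lF$ is taken at rank $N$, and $f=[V]\in\lF$. We show that $\lA$ is a smooth integral domain.

Define $t_a(u)$, with coefficients in $\lA^+$, by \eqref{tK} with $\det(1-\tau G)=\prod_j(1-\tau z_j)$. This gives a homomorphism
\begin{equation}
\bt:\lF\to\lA((x))\,,\qquad\omega_a(c)\mapsto t_a(c+x)\,.
\end{equation}
On each fibre of $\Phi(\lR)$, the series $\bt([W])$ is the transfer matrix with auxiliary space $W$.

\subsection{Grading by the $R$-matrix}\label{sec:grading}

For a non-zero polynomial module $W$ define integers $p(W)$ and $p'(W)$ by
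\begin{equation}
\check R_{W,V}(x)=x^{-p(W)}\big(\mathbf r+O(x)\big)\,,\qquad\check R_{W,V}(x)^{-1}=x^{-p'(W)}\big(\mathbf r'+O(x)\big)\,,
\end{equation}
with $\mathbf r,\mathbf r'\neq0$. The maps $\mathbf r$ and $\mathbf r'$ are Yangian homomorphisms. We have $p+p'\geq0$, and $\mathbf r'\mathbf r=0$ if the inequality is strict. Both numbers are subadditive under tensor products and do not increase on passing to a subquotient. The pole of $\bt([W])$ has order at most $p(W)$.

Since $V\otimes V$ is irreducible, Schur's lemma gives $\check R_{V,V}(x)=x^{-\kappa}(\gamma+O(x))$ with a scalar $\gamma\neq0$. So the leading term of $R_{V,V}$ is a multiple of the permutation. Now $\tr_1(P_{12}G_1)=G$, and $G$ acts on the weight $(1,\dots,1)$ as $\delta$. Hence
\begin{equation}\label{unit}
\bt(f)=x^{-\kappa}\big(\gamma\,\delta+O(x)\big)\,.
\end{equation}
In particular $x^\kappa\bt(f)$ is a unit of $\lA[[x]]$.

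Call $W$ \emph{pure of degree $d$} if $p(W)=-p'(W)=d$. Non-zero subquotients of a pure module are pure of the same degree, and degrees add in tensor products. So the pure irreducible modules span a graded subring $\lF_{\rm pure}\subset\lF$, which contains $f$ in degree $\kappa$. We claim that
\begin{equation}\label{grading}
\lF[f^{-1}]=\lF_{\rm pure}[f^{-1}]\,,\quad\text{and each $[W]$ has components only in degrees $\leq p(W)$.}
\end{equation}

We argue by induction on $p(W)+p'(W)$, the case of zero being clear. Let $W_1\subset V\otimes W$ be the image of $\mathbf r$, and let $W_2=(V\otimes W)/W_1$. We have
\[
\check R_{V\otimes W,V}=(\check R_{V,V}\otimes1)(1\otimes\check R_{W,V})=x^{-\kappa-p(W)}\big(\gamma\,1\otimes\mathbf r+O(x)\big)\,.
\]
The leading coefficient has image $V\otimes W_1$, so it induces zero on $W_2\otimes V$. The leading coefficient of the inverse is $\gamma^{-1}1\otimes\mathbf r'$, which vanishes on $V\otimes W_1$. Therefore each non-zero $W_i$ satisfies
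\[
p(W_i)\leq p(W)+\kappa\,,\qquad p'(W_i)\leq p'(W)-\kappa\,,
\]
where the first inequality is strict for $W_2$ and the second is strict for $W_1$. Both modules have a smaller value of $p+p'$, and $f\,[W]=[W_1]+[W_2]$. This proves \eqref{grading}.

\subsection{Polar factorisation}\label{sec:polar}

Let $C$ be a commutative algebra. Consider matrices over $C((x))$ with unit diagonal, whose entry $(c,c')$ vanishes unless $c'-c\in\ZZ_{\geq0}$. Each such matrix factorises uniquely within this class as $g=g^-g^+$, where $g^+$ is regular at $x=0$ and the off-diagonal entries of $g^-$ lie in $x^{-1}C[x^{-1}]$. Indeed, the equations
\begin{equation}\label{birkhoff}
g_{c,c+k}=g^-_{c,c+k}+g^+_{c,c+k}+\sum_{0<l<k}g^-_{c,c+l}\,g^+_{c+l,c+k}
\end{equation}
are solved by induction on $k$. We call the coefficients of $g^-$ the \emph{polar coefficients} of $g$.

The first property we need is that
\begin{equation}\label{generate}
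\text{the polar coefficients of $\bt(D)$ generate $\lA^+$.}
\end{equation}
By \eqref{tK}, $\bt(D)$ is the matrix $g_{c,c+k}=K_k(c+x)$ multiplied on the right by an $x$-independent matrix. So both have the same polar coefficients, which generate a subalgebra $C'\subset\lA^+$. Suppose that $K_1,\dots,K_{k-1}$ have coefficients in $C'$. Then so does the sum in \eqref{birkhoff}, and hence so does the principal part of $K_k$ at every point. By \eqref{powersums}, $K_k$ vanishes at infinity, so it is the sum of its principal parts. This proves \eqref{generate}. It also shows that the coefficients of $K$ are universal polynomials in the polar coefficients.

The second property is a dimension bound. Let $g$ be a finite upper unitriangular matrix with off-diagonal entries in $x^{-1}\CC[x^{-1}]$. Let $d_i(g)$ be the largest pole order among the $i\times i$ minors in its first $i$ rows. Then
\begin{equation}\label{MV}
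\dim\{g:\ d_i(g)\leq d_i\text{ for all }i\}\leq\sum_id_i\,.
\end{equation}
Indeed, these matrices parametrise the semi-infinite orbit $S^+_0$ in the affine Grassmannian, and $g$ lies in the opposite orbit $S^-_{-\eta}$, where $\eta=\sum d_i(g)\alpha_i$ and $\alpha_i$ are the simple coroots. The intersection of these two orbits has dimension $\sum d_i(g)$ by the theorem of Mirkovi\'c and Vilonen \cite{MV}; see \cite[\S3.3]{BG} for this form of it.

\subsection{Retraction from the space of arcs}

Let $\lJ$ be the polynomial ring in variables $\omega_{a,r}(c)$, $r\geq0$, and consider the generic arc
\[
\jmath:\lF\to\lJ[[x]]\,,\qquad\omega_a(c)\mapsto\sum_r\omega_{a,r}(c)\,x^r\,.
\]
Invert the constant term of $\jmath(f)$ in $\lJ$, keeping the same notation. Then $\jmath$ extends to $\lF[f^{-1}]$, and every homomorphism $\lF[f^{-1}]\to C[[x]]$ is obtained from $\jmath$ by a homomorphism $\lJ\to C$.

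Using the grading \eqref{grading}, define a homomorphism
\begin{equation}
\hat\bt:\lF[f^{-1}]\to\lJ((x))\,,\qquad\hat\bt(\varphi)=x^{-d}\jmath(\varphi)\quad\text{for }\deg\varphi=d\,.
\end{equation}
The map $\varphi\mapsto x^{\deg\varphi}\,\bt(\varphi)$ is also a homomorphism. It takes values in $\lA[[x]]$, by the pole bound for pure modules and by \eqref{unit}. So there is $\pi:\lJ\to\lA$ with $\pi\circ\hat\bt=\bt$.

Let $\lJ_0\subset\lJ$ be generated by the polar coefficients of $\hat\bt(D)$. By \eqref{generate}, $\pi(\lJ_0)=\lA^+$. We now show that $\lJ_0$ has transcendence degree at most $N$.

Restrict $\hat\bt(D)$ to a finite interval of labels in one class modulo $\ZZ$. This restriction commutes with the factorisation. By \eqref{polebound} and \eqref{grading}, the minors formed by all rows of the interval up to the row $c$ have poles of order at most $\beta_c$. By the Cauchy-Binet formula, the same holds for the polar factor. As $\lJ$ is a domain, \eqref{MV} bounds the transcendence degree of these polar coefficients by the sum of $\beta_c$ over the interval. Summing over the classes gives the bound $\sum_c\beta_c=N$.

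Thus $\lJ_0$ is a domain of transcendence degree at most $N$, and its quotient $\lA^+$ contains $N$ algebraically independent elements. Hence $\pi:\lJ_0\to\lA^+$ is an isomorphism. Denote its inverse by $\iota$. After inverting $\iota(\delta)$ we obtain maps
\begin{equation}
\lA\xrightarrow{\ \iota\ }\lJ[\iota(\delta)^{-1}]\xrightarrow{\ \pi\ }\lA\,,\qquad\pi\circ\iota={\rm id}\,.
\end{equation}
The middle ring is a localised polynomial ring, so it is a formally smooth domain. Both properties pass to a retract, and $\lA$ is finitely generated. We conclude that
\begin{equation}\label{smooth}
\fbox{$\lA$ is a smooth integral domain of dimension $N$.}
\end{equation}

\section{Cyclicity \& separation of variables}\label{sec:cyclic}

Let $\lH$ be a real $\lY(\gl(n))$-module. In Appendix~\ref{app} we show that, up to a scalar factor in $T(u)$, we have $\lH=V|_n$ for a real polynomial $\lY(\gl(N))$-module $V$ with $N$ boxes. So \eqref{smooth} applies.

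\subsection{The line bundle of states}\label{sec:line}

The module $\lM$ is projective over $\Lambda$, so it has depth $N$ at each closed point of its support in ${\rm Spec}\,\lA$. By \eqref{smooth} and the Auslander-Buchsbaum formula, it is projective over $\lA$, of some constant rank $r\geq1$. Comparing ranks over $\Lambda$, we see that $\Phi(\lR)$ has rank $N!\,r$ over $\lA$. We show that $r=1$ by examining one point.

Take a diagonal twist of rank $N$ with distinct eigenvalues. Let $X$ be the weight subspace of $(\CC^N)^{\otimes N}$ for the top weight of $V$. It is a simple $\lR$-module, and $\Phi(X)$ is a line. Let $\mathfrak m\subset\lA$ be the annihilator of this line, and put $Q=\Phi(\lR)/\mathfrak m\Phi(\lR)$. This is a finite-dimensional right $\lR$-module, with $\dim Q\geq N!\,r$.

For a simple module $X'$ we have $Q\otimes_\lR X'=\Phi(X')/\mathfrak m\Phi(X')$. By \eqref{disjoint}, this space is a line for $X'\simeq X$ and is zero otherwise. So the largest semisimple quotient of $Q$ is $X^*$. The permutation module $X^*$ contains a non-zero $\gS_N$-invariant vector, and any invariant lift of this vector generates $Q$. The lift then generates $Q$ over $\lP$ alone. Since $\Lambda$ acts on $Q$ by scalars, $\dim Q\leq N!$. Therefore
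\begin{equation}\label{linebundle}
\fbox{$\lM$ is a projective $\lA$-module of rank one.}
\end{equation}
In particular every finite-dimensional quotient of $\lM$ is cyclic.

\subsection{Specialising the twist}

We now prove Theorem~\ref{thm1}. If $G$ is regular then $E\simeq\CC[z^{\pm1}]/(\chi(z))$, where $\chi$ is its characteristic polynomial. So $E^{\otimes N}$ is a quotient of the $\lR$-module $\lP$. Then $\lH=\Phi(E^{\otimes N})$ is a quotient of $\lM$ and is cyclic. The same applies to $\lH^*\simeq\lH$ with the regular twist $G^{\rm T}$. This proves (a).

Let $G$ be diagonal. By \eqref{SW}, the space of highest-weight vectors is a direct sum of modules $\Phi(X_\bl)$ with distinct $\bl$. By \eqref{disjoint}, it is cyclic if each summand is.

Let $\mathfrak n\subset\Lambda$ be the annihilator of $X_\bl$. Then $X_\bl$ is a composition factor of $\lP/\mathfrak n\lP$, because the coinvariant algebra of a Young subgroup is its regular representation. Descend a composition series until $X_\bl$ first appears. This gives a finite-dimensional quotient $X$ of $\lP$ in which $X_\bl$ occurs exactly once. The module $\Phi(X)$ is cyclic by \eqref{linebundle}. By \eqref{disjoint}, $\Phi(X_\bl)$ is a direct summand of it, and so is cyclic too.

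Finally, the isomorphism $\lH\simeq\lH^*$ is a non-degenerate contravariant form, for which the transfer matrices with a diagonal twist are symmetric. It remains non-degenerate on highest-weight vectors. So this space is isomorphic to its dual as a $\lB$-module, which proves (b).

\subsection{The reference state}\label{sec:ref}

We now prove Theorem~\ref{thm2}. By transposition, it is enough to show that the highest-weight \emph{vector} $v$ is cyclic whenever the inverse twist $Z$ satisfies
\begin{equation}\label{Z}
Ze_i=e_{i+1}\qquad(i<n)\,.
\end{equation}
For any matrix $Z$, let $\lB'(Z)$ be generated by the coefficients of $\det(Z-T(u)e^{-\partial_u})$. For invertible $Z$ this determinant is a multiple of \eqref{talalaev} with $G=Z^{-1}$, so $\lB'(Z)=\lB$. Let $Z_0$ be the nilpotent matrix obeying \eqref{Z} and $Z_0e_n=0$.

Grade the chain by $\sum_ii\,{\rm E}_{ii}$, so that $v$ spans the lowest degree. A coefficient of the determinant which contains $k$ factors of $Z_0$ has degree $k$, and for $k=0$ it is a scalar. For any $Z$ obeying \eqref{Z}, the corresponding coefficient differs from it by terms of lower degree. So if $v$ is cyclic for $\lB'(Z_0)$, then it is cyclic for all these $\lB'(Z)$.

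\paragraph{One site} Normalise $T(u)=u-\theta-P^\nu$. The substitution $u\mapsto u-e^{\partial_u}$, with $e^{\partial_u}$ fixed, is an automorphism of the algebra of difference operators. It replaces $Z$ by $Z+1$ in the determinant, so $\lB'(Z_0)=\lB'(Z_0+1)$. The latter algebra acts cyclically by Theorem~\ref{thm1}. By the graded Nakayama lemma, $v$ is a cyclic vector. This recovers the $\gl(n)$ case of a theorem of \cite{FFR}.

\paragraph{Generic inhomogeneities} Replace $\theta_\alpha$ by $\theta_\alpha+\alpha\epsilon$. As $\epsilon\to\infty$, the matrix $T(u+\theta_\alpha+\alpha\epsilon)$ tends to the monodromy matrix of the $\alpha$-th site alone. So every one-site generator is a limit of elements of $\lB'(Z_0)$ which are rational in $\epsilon$. Hence, outside a finite set of values of $\epsilon$, the vector $v$ is cyclic for $\lB'(Z_0)$, and therefore for all $Z$ obeying \eqref{Z}.

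\paragraph{Return to $\epsilon=0$} By Appendix~\ref{app}, we may take $V$ to be an irreducible chain of rank $N$. We deform it in the same way. The $\Lambda$-module $\lM$ does not depend on $\epsilon$, and the coefficients of $K$ generate a commutative $\Lambda[\epsilon]$-algebra $\tilde\lA\subset\End_\Lambda(\lM)[\epsilon]$. Identify $e_i$ with $z^{1-i}$ and let $s\in\lM$ be the resulting highest-weight vector. In each quotient $\CC[z^{\pm1}]/(\chi)$ the operator $Z=z^{-1}$ obeys \eqref{Z}, and $s$ maps to $v$. It remains to prove that $\lM=\lA s$.

A maximal ideal $\mathfrak n\subset\Lambda$ corresponds to a polynomial $\chi$ of degree $N$ with $\chi(z_j)\in\mathfrak n\lP$. So $\lM/\mathfrak n\lM$ is a quotient of the rank $N$ chain with this twist. By the previous step and Nakayama's lemma, the finite $\Lambda[\epsilon]$-module $\lM[\epsilon]/\tilde\lA s$ is supported over finitely many values of $\epsilon$. It is therefore killed by a non-zero polynomial $\phi(\epsilon)$.

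For a non-zero $m\in\lM$ we can thus write $\phi(\epsilon)\,m=a(\epsilon)\,s$ with $a\in\tilde\lA$. Let $a_0$ be the lowest non-zero coefficient of $a(\epsilon)$. It commutes with $\lA$, so $a_0\in\lA$ by \eqref{linebundle}. Also $a_0s\neq0$, because $\lM$ is torsion-free over the domain $\lA$. Comparing the lowest terms in $\epsilon$ shows that $m$ is a multiple of $a_0s$. This proves Theorem~\ref{thm2}.

\paragraph{The lowest-weight covector} The choice of the highest weight matters. Take one site in the adjoint representation of $\gl(3)$, realised on traceless matrices $A$. Expanding the determinant shows that $\lB$ is generated by
\[
A\mapsto[G,A]\,,\qquad A\mapsto[G^{-1},A]\,,\qquad A\mapsto3G^{-1}A-\tr(G^{-1}A)\,.
\]
If the companion matrix $G$ is traceless, then $A=G$ is a joint eigenvector. The lowest-weight covector annihilates it, since $G_{31}=0$. So the inverses of transfer matrices that appear in the construction of \cite{RV} do require a generic twist.

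\section{An irreducible module with a degenerate spectrum}\label{sec:counter}

In this section we prove Theorem~\ref{thm3}. We find a Schubert variety inside the universal spectrum of a reducible chain. We then show that cyclicity of an irreducible submodule would make the boundary of this variety a Cartier divisor.

\subsection{Chains labelled by permutations}

Let $n=N=L^2$. For $w\in\gS_L$, let $C_w(\epsilon)$ be the chain with the sites
\begin{equation}
\lV^{(L+w(j)-j)}(j+j\epsilon)\,,\qquad j=1,\dots,L\,,
\end{equation}
arranged in the order of increasing $w(j)$. Put $C_w=C_w(0)$. The parameters $b$ of its site $j$ fill the segment $[j,\,L+w(j)-1]$. The chain \eqref{example} is $C_w$ for $w=13425$.

Firstly, any chain of symmetric powers whose integer segments have non-decreasing right ends is a quotient of the vector chain with non-decreasing $b_j$. Indeed, sites with nested segments can be interchanged, by Section~\ref{sec:yangian}. So we may assume that the last site $\lV^{(k)}(\theta)$ is the shortest one with the largest right end. It is a quotient of $\lV^{(k-1)}(\theta)\otimes E(\theta+k-1)$. The shortened segment is nested in all those which now end to its right, so we can reorder the sites and use induction.

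The ordered vector chain is generated by its highest-weight vector. For a diagonal twist with distinct non-zero eigenvalues, each of its weight spaces is cyclic under $\lB$ \cite[\S3 and Corollary 5.4]{MTV}. The quotient $C_w$ inherits both properties.

Secondly, there are irreducible modules $V_w$ such that
\begin{equation}\label{factors}
V_w\subset C_w\,,\qquad[C_w/V_w]=\sum_{v>w}m_{wv}[V_v]\,,\qquad m_{wv}=1\ \text{ if $v$ covers $w$}\,,
\end{equation}
in the Bruhat order. To see this, use the Drinfeld functor \cite{Dri,Ara}, which is exact and, for $n\geq N$, takes simple modules to simple modules. It identifies $C_w$, or its reverse, with the image of the standard module of the degenerate affine Hecke algebra built from the same segments. By \cite{Suz}, the standard module has a unique simple quotient, which gives $V_w$, and its composition multiplicities are those of a regular Verma module of $\gl(L)$, namely $m_{wv}=P_{w,v}(1)$. The top weight belongs to $V_{w_0}=C_{w_0}$, where $w_0$ is the longest permutation. So for $w\neq w_0$ the module $V_w$ cannot be a quotient of $C_w$. It is therefore a quotient of the reverse chain $C_w^*$, and hence a submodule of $C_w$.

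\subsection{Schubert varieties in the spectrum}

On a site $\lV^{(k)}(\theta)$, the fused Lax operator with auxiliary space $\omega_a(u)$ is $1-(u-\theta)^{-1}\sum\psi^\dagger_p\psi_q\,\pi^{(k)}({\rm E}_{qp})$. So the $t_a(u)$ of $C_w(\epsilon)$ have only simple poles, at $u=j+j\epsilon$.

Take $\epsilon$ small, restrict $g=\bt(D)$ to integer labels, and regard it as a function on the disc $|x|<1/2$. Only the rows $j=1,\dots,L$ have a pole, at $x=j\epsilon$. Solving \eqref{birkhoff} with $g^+$ holomorphic in the disc, we get $g^-$ equal to the identity outside these rows. In the labels $\geq1$ it has the block form
\begin{equation}
g^-=\begin{pmatrix}1+(x-\mathsf e)^{-1}U&(x-\mathsf e)^{-1}Y\\0&1\end{pmatrix},\qquad\mathsf e={\rm diag}(\epsilon,2\epsilon,\dots,L\epsilon)\,.
\end{equation}
Here $U$ is a strictly upper triangular $L\times L$ matrix, and the column $c$ of $Y$ has the label $L+c$. The entries of $U$ and $Y$ are holomorphic in $\epsilon$. By the proof of \eqref{generate}, they generate $\lA^+$. More precisely, the coefficients of $K$ are polynomials in them, which are holomorphic in $\epsilon$ and independent of $w$.

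For $\epsilon\neq0$ write
\begin{equation}\label{hq}
U=\mathsf e-h\,\mathsf e\,h^{-1}\,,\qquad Y=h\,q\,,
\end{equation}
with $h$ upper unitriangular. This is an invertible polynomial change of generators. The off-diagonal block of $(g^-)^{-1}$ is $-h(x-\mathsf e)^{-1}q$. As $h$ and $g^+$ are upper unitriangular,
\begin{equation}\label{residue}
\mathop{\rm Res}_{x=j\epsilon}\,(g^{-1})_{j,L+c}=-q_{jc}\,.
\end{equation}
Up to sign, $(g^{-1})_{j,L+c}$ is a minor with the rows $j,\dots,L+c-1$, namely the transfer matrix with auxiliary space $\lV^{(L+c-j)}(j+x)$. By \eqref{polebound}, it is regular at $x=j\epsilon$ if $c>w(j)$. So $q_{jc}=0$ for $c>w(j)$, and $Y$ is an $L\times L$ matrix.

There remain $L^2=N$ entries of $h$ and $q$. They generate $\lA^+$, which has dimension $N$, so $\lA^+$ is the polynomial ring in them. Now multiply the residues \eqref{residue} with $c=w(j)$. The result is the leading coefficient of $\bt([C_w(\epsilon)])$, and it equals $\pm\det Y$. The chain $C_w(\epsilon)$ is real for small $\epsilon\neq0$, so by \eqref{unit}, $\det Y$ is a scalar multiple of $\delta$.

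Let $B_\pm$ be the groups of invertible upper and lower triangular matrices, and let $\dot w$ be the permutation matrix with ones at $(j,w(j))$. Let $\Omega_w$ be the closure of $B_+\dot wB_-$ in the space of $L\times L$ matrices. The products $hq$ form a dense subset of it. Letting $\epsilon\to0$, we obtain three statements about $C_w$.
\begin{itemize}
\item[(i)] Every polynomial vanishing on $\Omega_w$ vanishes on the operator-valued matrix $Y$.
\item[(ii)] Every point with $U=0$ and $Y\in\Omega_w$ is a character of $\lA^+$.
\item[(iii)] The operator $\det Y$ is a non-zero scalar multiple of $\delta$.
\end{itemize}
Statement (i) follows by continuity. For (ii), fix numerical $h$ and $q$. The point \eqref{hq} is a joint eigenvalue for each small $\epsilon\neq0$, and it tends to $(0,hq)$. By \eqref{powersums}, the corresponding twists converge along a subsequence, so the limit is a joint eigenvalue at $\epsilon=0$. The set of characters is closed, which gives (ii). In (iii), proportionality follows by continuity, and the scalar is non-zero by (ii).

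\subsection{Choice of the twist}

By (ii) with $w=1$, every $L\times L$ matrix $Y$ determines the characteristic polynomial $\chi_Y$ of a twist, of degree $L^2$. By (iii), $\chi_Y(0)$ equals $\det Y$ times a non-zero constant. We claim that there is an invertible antidiagonal matrix $y$ for which $\chi_y$ has distinct roots.

We use induction on $L$, the case $L=1$ being clear. Place the matrix $y'$ found for $L-1$ in the lower left corner, and put $\eta$ in the upper right corner. For $\eta=0$, the matrix $g^-$ is that of $y'$ with all labels shifted by one. A shift of $u$ does not change the power sums \eqref{powersums}, so $\chi_y(z)=z^{2L-1}\chi_{y'}(z)$ at $\eta=0$. Moreover $\chi_y(0)$ is a non-zero multiple of $\eta$. Near $z=\eta=0$, the roots therefore satisfy $\eta={\rm const}\cdot z^{2L-1}+\dots$ with a non-zero constant. So they are distinct for small $\eta\neq0$, which proves the claim.

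The point $y$ lies in the closed cell $B_+\dot w_0B_-$ of $\GL(L)$, and hence in every $\Omega_v$. We take the diagonal twist whose eigenvalues are the roots of $\chi_y$.

\subsection{The boundary divisor}

Regard all the modules $\lM(\cdot)$ as modules over $\CC[U,Y]$, and localise them at the point $(0,y)$. Let $\lO$ be the local ring of $\{0\}\times\Omega_w$ at this point. It is a normal domain, since Schubert varieties are normal \cite{BK}.

The fibre of $\lM(C_w)$ at our twist is cyclic, so the localised module is cyclic by Nakayama's lemma. By (ii) it surjects onto $\lO$. Let $\mathfrak b\subset\lO$ be the image of the submodule $\lM(V_w)$, so that
\begin{equation}
\lO/\mathfrak b=\lM(C_w/V_w)\otimes\lO\,.
\end{equation}
We compute the order of $\mathfrak b$ along each prime divisor of $\Omega_w$ through $y$.

By \eqref{factors}, $\lM(C_w/V_w)$ is filtered by modules $\lM(V_v)$ with $v>w$. By (i), $\lM(V_v)$ is killed by the ideal of $\Omega_v$. So the order is zero unless the divisor is some $\Omega_v$ with $v$ covering $w$. At the generic point of such a divisor only the factor $V_v$ survives, and it occurs once. At that point we thus have
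\[
\lM(C_w/V_w)\simeq\lM(V_v)=\lM(C_v)\,.
\]
This module is non-zero by (ii) and is killed by the ideal of $\Omega_v$. Hence the order of $\mathfrak b$ is exactly one. The divisor of $\mathfrak b$ is therefore the reduced boundary
\begin{equation}
\partial\Omega_w=\sum_{v\text{ covers }w}\Omega_v\,.
\end{equation}

Suppose that $\lM(V_w)$ is cyclic at $(0,y)$. Then $\mathfrak b$ is principal, so $\partial\Omega_w$ is Cartier at $y$. The canonical sheaf of a Schubert variety is the ideal sheaf of its reduced boundary, twisted by a line bundle \cite{Ram}. So the canonical class of $\Omega_w$ is Cartier at $y$.

Now take $L=5$ and $w=13425$. Consider the matrices whose lower right $2\times3$ block has rank at most one. They form an irreducible $B_+\times B_-$-stable variety of codimension two which contains $\dot w$. As $w$ has length two, this variety is $\Omega_w$. The block vanishes at $y$. So near $y$, $\Omega_w$ is the product of an affine space with the cone over $\mathbb P^1\times\mathbb P^2$, and $y$ lies over the vertex. The canonical class $(-2,-3)$ of $\mathbb P^1\times\mathbb P^2$ is not a multiple of the hyperplane class $(1,1)$. So the canonical class of the cone is not Cartier at the vertex, which is a contradiction.

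Thus $\lM(V_w)$ needs at least two generators at $(0,y)$. In other words, $V_w$ has a quotient of dimension at least two on which $\lB$ acts by scalars, so it has no cyclic vector. Since $V_w^*\simeq V_w$ and the twist is diagonal, it also has a joint eigenspace of dimension at least two. This proves Theorem~\ref{thm3}.

\section{Outlook}

Theorem~\ref{thm2} guarantees an SoV basis for the homogeneous chain but does not single one out. It would be useful to find confluent versions of the Slater determinants of \cite{RV}. A related problem is to write the algebra $\lA$ in terms of Baxter Q-functions, which would give a complete set of Bethe equations in any representation.

Our counterexample needs a special twist, and we have not tried to minimise its rank. For irreducible modules that are not real, we do not know whether the periodic conjecture of \cite{Lu} holds, or whether the twisted one holds for a generic twist.

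The grading of Section~\ref{sec:grading} uses only formal properties of $R$-matrices. It may therefore also be useful for trigonometric and supersymmetric chains.

\appendix
\section{Raising the rank}\label{app}

Let $\lH$ be a real $\lY(\gl(n))$-module. We construct a real polynomial $\lY(\gl(N))$-module $V$ with $N$ boxes such that $V|_n=\lH$, up to a scalar factor in $T(u)$. If $\lH$ is a chain, then $V$ will be a chain. Some care is needed, because an irreducible chain can become reducible when its Young diagrams are used at a higher rank.

The truncation $W|_n$ is the sum of those weight spaces of $W$ on which ${\rm E}_{ii}$ vanishes for all $i>n$. Truncation is exact and respects tensor products. If $W$ is irreducible, then $W|_n$ is zero or irreducible. Indeed, a non-zero $W|_n$ contains the top weight. By weight considerations it is generated from the highest-weight vector by the lowering operators with indices at most $n$. The same holds for its dual, so it is irreducible.

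Realise $\lH$ as the top composition factor of a chain \eqref{chain}. The replacement $(\nu_i,\theta)\to(\nu_i+k,\theta-k)$ changes the monodromy matrix of a site only by a scalar. So we may assume that each $\nu^\alpha$ is a partition with exactly $n$ rows, and that
\begin{equation}\label{aligned}
\theta_\alpha-\theta_\beta\in\ZZ\quad\Longrightarrow\quad\theta_\alpha=\theta_\beta\,.
\end{equation}
Put $N=\sum_\alpha|\nu^\alpha|\geq n$. We claim that, for any rank $N$ chain which obeys \eqref{aligned} and whose diagrams have at most $n$ rows, every composition factor has a non-zero truncation.

Let $\mu_i(u)$ be the highest weight of a composition factor. Then $m_i(u)=\mu_i(u)\prod_\alpha(u-\theta_\alpha)$ are monic polynomials, whose degree is the number of sites. By \eqref{drinfeld}, $m_i(u)P_i(u)=m_{i+1}(u)P_i(u-1)$. So the roots $\rho_i^\alpha$ of the $m_i$ can be numbered in such a way that $\rho^\alpha_i-\rho^\alpha_{i+1}\in\ZZ_{\geq0}$. The quantum determinant acts on the chain as a scalar, which gives the equality of multisets
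\begin{equation}
\{\rho_i^\alpha-i\}=\{\theta_\alpha+\nu_i^\alpha-i\}\,.
\end{equation}
Consider a class modulo $\ZZ$ containing $l$ sites, all with the inhomogeneity $\theta$. In this class the l.h.s.\ consists of $l$ strictly decreasing sequences. The smallest values on the r.h.s.\ are $\theta-N,\dots,\theta-n-1$, and each occurs $l$ times. So each sequence ends with all of these values. Hence $\mu_i(u)=1$ for $i>n$, and the highest-weight vector lies in the truncation. This proves the claim.

Let $V$ be the top composition factor of our chain at rank $N$. Then $V|_n=\lH$, and $(V\otimes V)|_n=\lH\otimes\lH$ is irreducible. By the claim, applied to the doubled chain, no composition factor of $V\otimes V$ is lost in the truncation. So $V$ is real. If $\lH$ is the whole chain, the claim shows in the same way that the rank $N$ chain is irreducible and equals $V$.

\end{document}
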